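\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem{sthm}{Theorem}[section]
\newtheorem{slem}[sthm]{Lemma}
\newtheorem{sprop}[sthm]{Proposition}
\newtheorem{srmk}[sthm]{Remark}
\newtheorem{sdef}[sthm]{Definition}

\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mbn}{\mathbb{N}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uz}{\underline{z}}
\newcommand{\Rred}{R_{\mathrm{red}}}
\newcommand{\hsl}{\operatorname{HSL}}
\newcommand{\fte}{\operatorname{Fte}}

\begin{document}
\title{Finiteness of Frobenius test exponents via the perfection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $(R,\mfm)$ be a Noetherian local ring of prime characteristic such that $H^j_\mfm(R)/0^F_{H^j_\mfm(R)}$ has finite length for all $j<\dim(R)$. Maddox proved that the Frobenius test exponent $\fte(R)$ is finite. We give a short proof, based on the observation that if the residue field is perfect, then one power of Frobenius kills the lower local cohomology of the cokernel of the map from $R$ to its perfection. As a complement, we show that $\fte(R)\le\sum_j\hsl(H^j_\mfm(R))$.
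\end{abstract}

\section*{Introduction}

Let $(R,\mfm)$ be a Noetherian local ring of characteristic $p>0$. An element $a$ lies in the Frobenius closure of an ideal $I$ when $a^{p^e}\in I^{[p^e]}$ for some $e$, and one would like to know in advance which $e$ to try. By an example of Brenner \cite{B}, there may be no exponent that serves for all ideals. Katzman and Sharp \cite{KS} asked whether one exponent serves for all parameter ideals, that is, whether the \textbf{Frobenius test exponent} $\fte(R)$ is finite. They proved this for Cohen-Macaulay rings. Huneke, Katzman, Sharp, and Yao \cite{HKSY} treated generalized Cohen-Macaulay rings, and Quy \cite{Q} found a much shorter argument which also covers weakly F-nilpotent rings. Maddox \cite[Theorem 3.6]{M} then proved finiteness for \textbf{generalized weakly F-nilpotent rings}, a class containing all of these.

Maddox's proof, which builds on Quy's, chooses filter regular parameters and follows the modules $H^j_\mfm(R/(x_1,\dots,x_i)^{[p^e]})$ through two inductions. One finds powers of $\mfm$ that annihilate them up to nilpotent classes. This yields a lifting condition for nilpotent classes when the parameters are deep enough, and the other induction uses that condition to bound orders of nilpotence. The later extensions by Huong and Quy \cite{HQ22} and by Maddox and Miller \cite{MM} follow the same method.

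The proof given here (Theorem \ref{main}) needs no filter regular sequences, no annihilator estimates, and no lifting condition. We may assume that the residue field is perfect. If $S$ is the perfection of $R$, the hypothesis then makes $H^j_\mfm(R)\to H^j_\mfm(S)$ surjective for $j<\dim(R)$. The non-nilpotent classes therefore disappear on passing to the cokernel $M$ of $R\to S$, and a fixed power of Frobenius kills the lower local cohomology of $M$. All this takes place before any parameters are chosen. An element of the Frobenius closure of a parameter ideal gives a Koszul cycle with coefficients in $M$, and a standard diagram chase finishes the proof.

That chase is a Frobenius version of the arguments behind the acyclicity lemma \cite{PS} and Roberts' theorem on annihilators of homology \cite{R}. Its inductive step is the one Quy uses for weakly F-nilpotent rings, with maps modeled on the relative Frobenius of Polstra and Quy \cite{PQ}. The local cohomology of the perfection was used by Bhatt, Ma, and Schwede \cite{BMS} to study F-injective generalized Cohen-Macaulay rings. Section \ref{bound section}, which is not needed for finiteness, recovers and improves the numerical bound of \cite{M}.

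\medskip
\noindent\textbf{Notation and conventions:} We fix a Noetherian local ring $(R,\mfm,k)$ of dimension $d$ and prime characteristic $p$, and put $\Rred=R/\sqrt0$. Modules need not be finitely generated. A system of parameters $\ux=x_1,\dots,x_d$ always has length $d$, the ideal it generates is called a parameter ideal, and $\ux^n$ denotes $x_1^n,\dots,x_d^n$.

\section{Background}

\subsection{Frobenius test exponents}

\begin{sdef}
The \textbf{Frobenius closure} of an ideal $I$ is $I^F=\{a\in R\mid a^{p^e}\in I^{[p^e]}\text{ for some }e\}$. The \textbf{Frobenius test exponent} $\fte(R)\in\mbn\cup\{\infty\}$ is the infimum of those $e$ for which $(\mfq^F)^{[p^e]}=\mfq^{[p^e]}$ for every parameter ideal $\mfq$.
\end{sdef}

Thus $\fte(R)\le e$ means that $a^{p^e}\in\mfq^{[p^e]}$ for all parameter ideals $\mfq$ and all $a\in\mfq^F$.

\subsection{Koszul complexes}

Let $M$ be an $R$-module and $\ux$ a system of parameters. Write $K_\bullet(\ux;M)$ for the Koszul complex, with terms $K_i=M^{\binom di}$ and differential $\partial$, and set
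\[ C_i(\ux;M)=K_i/\partial K_{i+1}. \]
Then $C_0(\ux;M)=M/(\ux)M$ and $C_{d+1}(\ux;M)=0$. The Koszul homology $H_i(\ux;M)\subset C_i(\ux;M)$ is killed by the $\mfm$-primary ideal $(\ux)$, so it lies in $H^0_\mfm(C_i(\ux;M))$.

\begin{sprop}\label{sequence}
For all $i,j\ge0$ there is an exact sequence
\[ H^j_\mfm(M)^{\binom di}\xrightarrow{\ \alpha\ }H^j_\mfm(C_i(\ux;M))\xrightarrow{\ \beta\ }H^{j+1}_\mfm(C_{i+1}(\ux;M)). \]
\end{sprop}

\begin{proof}
The surjection $\partial:C_{i+1}\to\partial K_{i+1}$ has $\mfm$-power torsion kernel $H_{i+1}(\ux;M)$, so it induces an isomorphism on $H^{j+1}_\mfm$. Now take the long exact sequence of $0\to\partial K_{i+1}\to K_i\to C_i\to0$.
\end{proof}

\section{Frobenius actions}

\subsection{Local cohomology and Hartshorne-Speiser-Lyubeznik numbers}

An additive map $F:M\to N$ of $R$-modules is \textbf{$p$-linear} if $F(ru)=r^pF(u)$ for $r\in R$ and $u\in M$. Such a map acts on \v{C}ech complexes by $u/y\mapsto F(u)/y^p$. It therefore induces $p$-linear maps $H^j_\mfm(M)\to H^j_\mfm(N)$, compatibly with composition and with long exact sequences.

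\begin{sdef}
A \textbf{Frobenius action} on $M$ is a $p$-linear map $F:M\to M$. An element is \textbf{nilpotent} if some power of $F$ kills it, and $0^F_M$ is the submodule of nilpotent elements. The \textbf{Hartshorne-Speiser-Lyubeznik number} $\hsl(M)$ is the infimum of those $e\in\mbn$ with $F^e(0^F_M)=0$.
\end{sdef}

Like all the earlier proofs, ours uses the following theorem. It applies in particular to $H^j_\mfm(R)$ and $H^j_\mfm(\Rred)$, with the actions induced by the $p$th power map.

\begin{sthm}[\cite{HS}, {\cite[Proposition 4.4]{L}}, \cite{S}]\label{hsl}
Every Artinian $R$-module with a Frobenius action has finite Hartshorne-Speiser-Lyubeznik number.
\end{sthm}

\subsection{The perfection}

\begin{sdef}
The \textbf{perfection} of $R$ is the ring $S=\varinjlim\,(R\xrightarrow{F}R\xrightarrow{F}\cdots)$, where $F(r)=r^p$. It is an $R$-algebra through the first term.
\end{sdef}

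The ring $S$ is perfect, meaning that its Frobenius map is bijective. The image of $R$ in $S$ is $\Rred$, and $S$ is also the perfection of $\Rred$. Since local cohomology commutes with direct limits, for either $A=R$ or $A=\Rred$ we have
\begin{equation}\label{limit}
H^j_\mfm(S)=\varinjlim\left(H^j_\mfm(A)\xrightarrow{F}H^j_\mfm(A)\xrightarrow{F}\cdots\right),
\quad\text{so}\quad
\ker\left(H^j_\mfm(A)\to H^j_\mfm(S)\right)=0^F_{H^j_\mfm(A)}.
\end{equation}

\subsection{Frobenius on Koszul homology}

Let $M$ have a Frobenius action. Applying $F$ to each coordinate gives a $p$-linear chain map $K_\bullet(\ux;M)\to K_\bullet(\ux^p;M)$. We also write $F$ for the induced maps on Koszul homology and for the induced maps
\[ H^j_\mfm(C_i(\ux;M))\to H^j_\mfm(C_i(\ux^p;M)). \]
The latter commute with $\alpha$ and $\beta$, by the construction in Proposition \ref{sequence}.

\begin{slem}\label{koszul}
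Suppose $F^h$ kills $H^j_\mfm(M)$ for all $j<d$. Then $F^{dh}$ kills $H_1(\ux;M)$ for every system of parameters $\ux$.
\end{slem}

\begin{proof}
We show by descending induction on $i=d+1,\dots,1$ that $F^{(d+1-i)h}$ kills $H^{i-1}_\mfm(C_i(\ux;M))$. For $i=d+1$ this module is zero. Let $i\le d$ and $\xi\in H^{i-1}_\mfm(C_i(\ux;M))$. By induction $F^{(d-i)h}$ kills $\beta(\xi)$. So Proposition \ref{sequence}, applied to the corresponding power of $\ux$, gives $F^{(d-i)h}(\xi)=\alpha(\eta)$ with $\eta\in H^{i-1}_\mfm(M)^{\binom di}$. As $F^h(\eta)=0$, the induction is complete. The case $i=1$ proves the lemma, since $H_1(\ux;M)\subset H^0_\mfm(C_1(\ux;M))$.
\end{proof}

\section{Finiteness of the Frobenius test exponent}

\subsection{The main theorem}

\begin{sdef}[\cite{M}]
The ring $R$ is \textbf{generalized weakly F-nilpotent} if the modules $V_j(R)=H^j_\mfm(R)/0^F_{H^j_\mfm(R)}$ with $j<d$ all have finite length.
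\end{sdef}

\begin{sthm}[Maddox]\label{main}
Every generalized weakly F-nilpotent ring $R$ has $\fte(R)<\infty$.
\end{sthm}

\begin{proof}
\emph{Step 1: we may assume that $k$ is perfect.} By the Cohen structure theorem, $\widehat R\cong k[[T_1,\dots,T_s]]/\mathfrak a$. Let $\bar k$ be an algebraic closure of $k$, and let $R'$ be the quotient of $\bar k[[T_1,\dots,T_s]]$ by the extension of $\mathfrak a$. Then $R'$ is faithfully flat over $R$ and has maximal ideal $\mfm R'$. Parameter ideals therefore extend to parameter ideals, and every ideal of $R$ is contracted from $R'$, so $\fte(R)\le\fte(R')$. Moreover $H^j_\mfm(R')=H^j_\mfm(R)\otimes_RR'$, so $V_j(R')$ is a quotient of $V_j(R)\otimes_RR'$ and has finite length for $j<d$. Replace $R$ by $R'$.

\smallskip
\emph{Step 2: let $M=S/\Rred$, with the Frobenius action induced from $S$. Then some $F^h$ kills $H^j_\mfm(M)$ for all $j<d$.} Fix $j<d$. Frobenius acts injectively on the finite length module $V=V_j(R)$. It then acts bijectively, by a familiar argument (compare \cite{MQ}): we have $F^e(\mfm V)\subset\mfm^{[p^e]}V=0$ for large $e$, so $\mfm V=0$, and an injective $p$-linear endomorphism of a finite-dimensional vector space over a perfect field is onto.

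By \eqref{limit}, it follows that $H^j_\mfm(R)\to H^j_\mfm(S)$ is surjective. Hence so is the first map in the exact sequence
\[ H^j_\mfm(\Rred)\to H^j_\mfm(S)\to H^j_\mfm(M)\to H^{j+1}_\mfm(\Rred)\to H^{j+1}_\mfm(S). \]
Thus $H^j_\mfm(M)$ is isomorphic, compatibly with Frobenius, to the kernel of the last map. That kernel is $0^F_{H^{j+1}_\mfm(\Rred)}$ by \eqref{limit}, and Theorem \ref{hsl} provides $h$.

\smallskip
\emph{Step 3: if $(\sqrt0)^{[p^n]}=0$, then $\fte(R)\le dh+n$.} Put $Q=p^{dh}$. Let $\mfq=(\ux)$ be a parameter ideal and let $a\in\mfq^F$, with image $\bar a\in\Rred$. Taking $p^e$th roots in an equation $a^{p^e}=\sum c_ix_i^{p^e}$ shows that $\bar a\in\mfq S$. So $\bar a=\partial u$ for some $u\in K_1(\ux;S)$, and the image of $u$ in $K_1(\ux;M)$ is a cycle. By Lemma \ref{koszul}, $F^{dh}$ sends this cycle to a boundary. In other words,
\[ F^{dh}(u)=r+\partial w\qquad\text{with } r\in K_1(\ux^Q;\Rred)\text{ and } w\in K_2(\ux^Q;S). \]
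Applying $\partial$ gives $\bar a^Q=\partial r\in\mfq^{[Q]}\Rred$. Hence $a^Q\in\mfq^{[Q]}+\sqrt0$, and so $a^{Qp^n}\in\mfq^{[Qp^n]}$.
\end{proof}

\subsection{An explicit bound}\label{bound section}

The constant just obtained involves the Hartshorne-Speiser-Lyubeznik numbers of an auxiliary ring. For a bound in terms of $R$ itself, we apply Proposition \ref{sequence} to $M=R$. The argument is independent of Lemma \ref{koszul} and Theorem \ref{main}, and the residue field is arbitrary. The direct limit in the next proof comes from \cite{AH} and \cite[Lemma 3.16]{BS}.

\begin{slem}\label{restriction}
Let $R$ be generalized weakly F-nilpotent, let $I=(y_1,\dots,y_t)\subset\mfm$, and let $j\le d-t$. Then every class in the kernel of $H^j_\mfm(R)\to H^j_\mfm(R/I)$ is nilpotent.
\end{slem}

\begin{proof}
Let $z\in S$ be a $p$-power root of an element of $\mfm$, and let $\eta\in H^l_\mfm(S)$ with $l<d$. For large $e$, the class $F^e(\eta)$ lies in the image $V_l(R)$ of $H^l_\mfm(R)$ by \eqref{limit}, and $z^{p^e}$ kills this image. So $F^e(z\eta)=0$, and $z\eta=0$ because $S$ is perfect. Thus all such $z$ kill $H^l_\mfm(S)$ for $l<d$.

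Put $S_0=S$ and $S_{i+1}=S_i/J_i$, where $J_i=\bigcup_e y_{i+1}^{1/p^e}S_i$. Inductively $F(J_i)=J_i$ and each $S_i$ is perfect, hence reduced. We claim that $H^l_\mfm(S)\to H^l_\mfm(S_i)$ is injective for $l\le d-i$ and surjective for $l<d-i$. This is clear for $i=0$. Assume it for some $i<t$, and write $y=y_{i+1}$. Then
\[ J_i\cong\varinjlim\left(S_i\xrightarrow{\,y^{(p-1)/p}\,}S_i\xrightarrow{\,y^{(p-1)/p^2}\,}S_i\to\cdots\right), \]
where term number $e\ge0$ maps to $J_i$ by multiplication by $y^{1/p^e}$. Indeed, surjectivity is clear, and injectivity holds because $y^{1/p^e}s=0$ implies $y^{1/p^{e+1}}s=0$ in a reduced ring. For $l<d-i$ the module $H^l_\mfm(S_i)$ is a quotient of $H^l_\mfm(S)$, so the transition maps vanish on it, and $H^l_\mfm(J_i)=0$. The long exact sequence of $0\to J_i\to S_i\to S_{i+1}\to0$ now gives the claim for $i+1$.

The map $R\to S_t$ factors through $R/I$. So a class that vanishes in $H^j_\mfm(R/I)$ vanishes in $H^j_\mfm(S_t)$, hence in $H^j_\mfm(S)$ by the claim. It is nilpotent by \eqref{limit}.
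\end{proof}

\begin{sthm}\label{bound}
Let $R$ be generalized weakly F-nilpotent and put $h_j=\hsl(H^j_\mfm(R))$. Then
\[ \fte(R)\le h_0+h_1+\dots+h_d. \]
\end{sthm}

\begin{proof}
Fix a parameter ideal $\mfq=(\ux)$, and put $n_i=h_i+\dots+h_d$ and $n_{d+1}=0$. We show by descending induction on $i$ that if some power of $F$ kills $\xi\in H^i_\mfm(C_i(\ux;R))$, then $F^{n_i}(\xi)=0$. The case $i=d+1$ is trivial. The case $i=0$ is the theorem, since $F^e$ is then the map $R/\mfq\to R/\mfq^{[p^e]}$ given by $a\mapsto a^{p^e}$.

Let $i\le d$. By induction $F^{n_{i+1}}$ kills $\beta(\xi)$, so $F^{n_{i+1}}(\xi)=\alpha(\eta)$ for some $\eta\in H^i_\mfm(R)^{\binom di}$. It suffices to show that $\eta$ is nilpotent, for then $F^{h_i}(\eta)=0$. For large $e$ we have $\alpha(F^e(\eta))=0$ in $H^i_\mfm(C_i(\uz;R))$, where $\uz=\ux^{p^{n_{i+1}+e}}$. The coordinates of $K_i(\uz;R)$ are indexed by the $i$-element subsets $T\subset\{1,\dots,d\}$, and the $T$-coordinate of any boundary lies in the ideal $I_T=(z_s\mid s\notin T)$. Taking this coordinate therefore defines a map $C_i(\uz;R)\to R/I_T$, which shows that $F^e(\eta_T)$ vanishes in $H^i_\mfm(R/I_T)$. As $I_T$ is generated by $d-i$ elements, $\eta_T$ is nilpotent by Lemma \ref{restriction}.
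\end{proof}

When all $h_j$ vanish, this is Ma's theorem \cite{Ma} that parameter ideals in an F-injective generalized Cohen-Macaulay ring are Frobenius closed. For generalized Cohen-Macaulay rings, Huong and Quy \cite{HQ26} give a different bound, in terms of $\max_jh_j$ and a power of $\mfm$ killing the lower local cohomology.

\begin{srmk}
Theorem \ref{bound} also recovers the sufficient condition of \cite[Theorem 3.1]{M}, whose conclusion is $\fte(R)\le e_0+\sum_j\binom djh_j$. Its hypothesis concerns the maps
\[ H^j_\mfm\left(R/(x_1,\dots,x_{i-1})^{[p^e]}\right)\to H^j_\mfm\left(R/(x_1,\dots,x_i)^{[p^e]}\right) \]
for filter regular systems of parameters $\ux$, for $e\ge e_0$, and for $i+j\le d$. (The range is printed there as $i+j<d$, but the proof uses it with $i+j=d$.) It asks that a class be nilpotent under the relative Frobenius whenever its image is.

This hypothesis forces $R$ to be generalized weakly F-nilpotent. Indeed, let $j<d$, and let $x\in\mfm$ lie outside the non-maximal associated primes of $R$. Then $x$ begins a filter regular system of parameters. Since $x^{p^{e_0}}H^j_\mfm(R)$ maps to zero in $H^j_\mfm(R/(x^{p^{e_0}}))$, the case $i=1$ gives $x^{p^{e_0}}V_j(R)=0$. By prime avoidance, $\mfm\subset\sqrt{\operatorname{Ann}V_j(R)}$, so the Artinian module $V_j(R)$ has finite length. Theorem \ref{bound} now gives the conclusion, with both $e_0$ and the binomial coefficients removed.
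\end{srmk}

\end{document}
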